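# The equivalence of BV notions in metric measure spaces via Hall's marriage theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent theorem of Ambrosio, Pasqualetto and Shanmugalingam states that the total variations defined by relaxation, by the approximation modulus and by test plans agree on every locally complete metric measure space. We give a short self-contained proof. It replaces the gradient-flow argument by the Hahn–Banach theorem, the finite marriage theorem and Prokhorov's theorem. One clause of the original statement, the one about the space $BV_{\rm AM}$, is false. We give a counterexample on $[0,1]$ and replace that clause by an exact formula.

## 1. Introduction

### 1.1. Definitions

We follow [APS]. Let $(X,d)$ be a metric space and $m$ a $\sigma$-finite Radon measure on $X$. We use only the following consequence of outer and inner regularity.

> **(M)** $X$ is a countable union of open sets of finite measure, and $m$ is concentrated on a closed separable set.

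This property passes to open subspaces and to restrictions $m\llcorner E$ to Borel sets. The space is *locally complete* if every point has a complete neighbourhood. Throughout, $f\colon X\to\mathbb R$ is Borel and integrable.

For locally Lipschitz $u$, put $\operatorname{lip}_a u(x)=\inf_{r>0}\operatorname{Lip}(u|_{B_r(x)})$. This is subadditive in $u$, and
$$\operatorname{lip}_a(uv)\le |u|\operatorname{lip}_a v+|v|\operatorname{lip}_a u.$$

A *curve* is a continuous rectifiable map $\gamma\colon[a,b]\to X$. We write $\Delta_\gamma f=f(\gamma_b)-f(\gamma_a)$, and $\int_\gamma\rho$ for the arc-length integral. The *length of $\gamma$ in* a Borel set $A$ is $\int_\gamma\chi_A$. By the area formula, it is positive exactly when $\mathscr H^1(A\cap\operatorname{im}\gamma)>0$. Put
$$I^0_\gamma(\rho)=\int_\gamma\rho,\qquad I^1_\gamma(\rho)=\int_\gamma\rho+\rho(\gamma_a)+\rho(\gamma_b).$$
For $\lambda\in\{0,1\}$, the modulus ${\rm AM}_\lambda(\Gamma)$ of a curve family $\Gamma$ is the infimum of $\liminf_j\int\rho_j\,dm$ over sequences of Borel functions $\rho_j\colon X\to[0,\infty]$ with $\liminf_j I^\lambda_\gamma(\rho_j)\ge1$ for all $\gamma\in\Gamma$.

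Let $e_t(\gamma)=\gamma_t$. A *test plan* is a Radon probability measure $\pi$ on $C([0,1];X)$ such that, for some constants $C$ and $L$, we have $(e_t)_\#\pi\le Cm$ for all $t$ and $\pi$-a.e. curve is $L$-Lipschitz. The least such constants are $\operatorname{Comp}(\pi)$ and $\operatorname{Lip}(\pi)$.

There are seven total variations, with values in $[0,\infty]$. Three are defined by relaxation.

* $V^\star(f)$ is the infimum of $\liminf_j\int\operatorname{lip}_a u_j\,dm$ over Lipschitz functions $u_j$ with bounded support such that $u_j\to f$ in $L^1$.
* $V(f)$ is the same infimum over bounded locally Lipschitz functions $u_j$.
* $V_N(f)$ is the infimum of $\liminf_j\int\rho_j\,dm$, where $u_j\to f$ in $L^1$ and $\rho_j$ is an upper gradient of $u_j$. This means that $|\Delta_\gamma u_j|\le\int_\gamma\rho_j$ for every curve. (The minimal weak upper gradient used in [APS] gives the same value, since its integral is the infimum of the integrals of upper gradients.)

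Three more are infima of $\liminf_j\int\rho_j\,dm$ over sequences of Borel functions $\rho_j\ge0$ that satisfy
$$|\Delta_\gamma f|\le\liminf_j\int_\gamma\rho_j \tag{1}$$
in one of the following senses. In the first two cases the $\rho_j$ are real-valued and integrable.

* For $V^0_{am}(f)$: there is an $m$-null Borel set $N$ such that (1) holds for ${\rm AM}_0$-a.e. curve with endpoints outside $N$.
* For $V^1_{am}(f)$: (1) holds for ${\rm AM}_1$-a.e. curve.
* For $V_{\rm AM}(f)$: ${\rm AM}_0$-a.e. curve $\gamma$ has a set $N_\gamma$ of parameters with $\mathscr H^1(\gamma(N_\gamma))=0$, such that (1) holds for $\gamma|_{[s,t]}$ whenever $s<t$ lie outside $N_\gamma$.

Finally, $V_{tp}(f)$ is the infimum of the constants $c\ge0$ such that
$$\int\Delta_\gamma f\,d\pi(\gamma)\le c\operatorname{Comp}(\pi)\operatorname{Lip}(\pi)\quad\text{for every test plan }\pi.$$

In [APS] these are denoted by $|Df|^\star$, $|Df|$, $|Df|_N$, $|Df|^0_{am}$, $|Df|^1_{am}$, $|Df|_{\rm AM}$ and $|Df|^\star_{tp}$, evaluated on $X$. Each BV space consists of the functions for which the corresponding quantity is finite. For open $\Omega\subseteq X$, we write $V_\bullet(f;\Omega)$ for the quantity computed in the space $\Omega$; see Remark 2.2.

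### 1.2. Results

**Theorem A.** *If $X$ is locally complete, then for every $f\in L^1(m)$ and every open $\Omega\subseteq X$,*
$$V(f;\Omega)=V_N(f;\Omega)=V^0_{am}(f;\Omega)=V^1_{am}(f;\Omega)=V_{tp}(f;\Omega).$$
*If $X$ is complete and $m$ is finite on bounded sets, the common value for $\Omega=X$ also equals $V^\star(f)$.*

Thus the corresponding BV spaces coincide. So do the total variation measures, which are the outer regular extensions of these set functions.

The main result of [APS] (Theorems 5.2 and 5.3 there) consists of Theorem A and the further assertion that $V_{\rm AM}=V$. **That further assertion is false in the stated generality.** Example 4.1 gives a finite measure on $[0,1]$ and a function with $V_{\rm AM}(f)=0$ and $V(f)=\infty$.

To state what is true, call a Borel set *invisible* if ${\rm AM}_0$-a.e. curve has zero length in it.

**Theorem B.** *Let $X$ be locally complete. There is an invisible set $S$ that contains every invisible set up to an $m$-null set. For every $f\in L^1(m)$ and every open $\Omega$, the quantity $V_{\rm AM}(f;\Omega)$ equals $V(f;\Omega)$ computed with the measure $m\llcorner(X\setminus S)$. In particular, $V_{\rm AM}=V$ whenever all invisible sets are $m$-null.*

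### 1.3. Earlier work and what is new

The relaxation definition is due to Miranda [Mi], and the approximation modulus to Martio [Ma]. The two were compared under doubling and Poincaré assumptions in [DEKS].

The difficult part of Theorem A is the bound of $V$ or $V^\star$ by $V_{tp}$. It goes back to Ambrosio and Di Marino [AD]. Their proof uses the $L^2$ gradient flow of the total variation, the Hopf–Lax formula, duality for the distance $W_\infty$, Kuwada's lemma and a superposition principle. The proof in [APS] builds on these results. It adds an embedding into a length space, a truncation lemma, extension theorems preserving $\operatorname{lip}_a$, and the fact that $V(f;\cdot)$ extends to a measure. Di Marino's approach through derivations [DM] also relies on [AD] for this bound. I know of no earlier proof of it that avoids the gradient flow.

Shorter proofs are known for Sobolev spaces. Eriksson-Bique [EB] proves density in energy in $N^{1,p}$ for $p\ge1$. This identifies $V_N$ with $V^\star$ on complete separable spaces, but it starts from an upper gradient and does not treat $V_{tp}$. Lučić and Pasqualetto [LP] treat $1<p<\infty$ using convex duality, an embedding into a Banach space and the superposition principle for normal currents.

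Like [LP], we start from duality. The Hahn–Banach theorem produces bounded functions $g$ with $\int ug\,dm\le\int\operatorname{lip}_a u\,dm$. The new step, Proposition 3.2, turns such a $g$ directly into a test plan. We interpolate linearly between $(1+\tau g^-)m$ and $(1+\tau g^+)m$. Testing $g$ against one truncated distance function shows that these measures satisfy Hall's marriage condition. No flow, vector field, embedding or extension theorem is needed. Since the functions $g$ can be added, localisation needs only a partition of unity. Example 4.1 and Theorem B are also new.

Some ingredients have precedents. Linear interpolation of densities is the device of Dacorogna and Moser [DaM]. A Euclidean relative of estimate (5) is proved with the coarea formula in [COPW, Lemma 2]. Lemma 3.1 is a combination of Strassen's coupling criterion [St] and the $W_\infty$ version of Lisini's superposition principle [Li, AD]. We prove it in full, borrowing from Dudley [Du, §11.6] the idea of starting from the marriage theorem.

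Besides basic measure theory and Hahn–Banach separation, the proof of Theorem A uses two textbook facts.

* **Hall's theorem, weighted form** [Ga]. Let $p,q$ be probability measures on a finite set with a relation $\sim$. Suppose that $p(I)\le q(\{j: i\sim j\text{ for some }i\in I\})$ for every subset $I$. Then $p$ and $q$ have a coupling concentrated on related pairs.
* **Prokhorov's theorem** [Du, §11.5]. A tight sequence of probability measures on a Polish space has a weakly convergent subsequence.

## 2. The elementary inequalities

The comparisons in this section are routine and are as in [APS]. We include the proofs.

A family $\Gamma$ is ${\rm AM}_\lambda$-null if and only if there are Borel functions $h_j\ge0$ with
$$\sup_j\int h_j\,dm\le1\qquad\text{and}\qquad I^\lambda_\gamma(h_j)\to\infty\quad\text{for all }\gamma\in\Gamma. \tag{2}$$
Indeed, given (2), the sequence $(\varepsilon h_j)$ is admissible for every $\varepsilon>0$. Conversely, if $\Gamma$ is null, passing to subsequences gives admissible sequences $(\rho^k_j)_j$ with $\sup_j\int\rho_j^k\,dm\le2^{-k}$. Then $h_j=\sum_{k\ge1}\rho^k_j$ satisfies (2).

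The following facts are immediate from (2).

* Countable unions of null families are null, and ${\rm AM}_0$-null families are ${\rm AM}_1$-null.
* The curves having a subcurve in a given ${\rm AM}_0$-null family form an ${\rm AM}_0$-null family.
* If $m(N)=0$, then ${\rm AM}_0$-a.e. curve has zero length in $N$, and ${\rm AM}_1$-a.e. curve has its endpoints outside $N$. (Take $h_j=\infty\cdot\chi_N$.)

For Lipschitz $\gamma\colon[0,1]\to X$ we have $\int_\gamma\rho=\int_0^1\rho(\gamma_t)|\dot\gamma_t|\,dt$, and the metric speed $|\dot\gamma_t|$ is Borel in $(\gamma,t)$. So Tonelli's theorem gives, for every test plan $\pi$ and Borel $\rho\ge0$,
$$\int\Big(\int_\gamma\rho\Big)d\pi(\gamma)\le\operatorname{Comp}(\pi)\operatorname{Lip}(\pi)\int\rho\,dm. \tag{3}$$

**Lemma 2.1.** *We have $V_{tp}\le V^1_{am}\le V^0_{am}\le V_N\le V\le V^\star$ and $V_{\rm AM}\le V^0_{am}$.*

*Proof.* The inequality $V\le V^\star$ is clear. Next, $V_N\le V$ because $\operatorname{lip}_a u$ is an upper gradient of a locally Lipschitz function $u$.

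For $V^0_{am}\le V_N$, take $u_j,\rho_j$ as in the definition of $V_N$, with finite lower limit. Pass to a subsequence that realises this lower limit and such that, outside a Borel null set $N$, we have $u_j\to f$ and all $\rho_j$ are finite. Then (1) holds for every curve with endpoints outside $N$. Setting $\rho_j=0$ on $N$ makes $\rho_j$ real-valued and affects only an ${\rm AM}_0$-null family.

Now let $(\rho_j)$ and $N$ be as in the definition of $V^0_{am}$. By the facts above, (1) holds for ${\rm AM}_1$-a.e. curve, so $V^1_{am}\le V^0_{am}$. Also, ${\rm AM}_0$-a.e. curve has zero length in $N$ and no exceptional subcurve. Taking $N_\gamma=\gamma^{-1}(N)$ gives $V_{\rm AM}\le V^0_{am}$.

Finally, let $(\rho_j)$ be as in the definition of $V^1_{am}$, and choose $h_j$ as in (2) for its exceptional family. For $\varepsilon>0$, every curve satisfies
$$|\Delta_\gamma f|\le\liminf_j\Big(\int_\gamma\rho_j+\varepsilon I^1_\gamma(h_j)\Big).$$
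Let $\pi$ be a test plan, $C=\operatorname{Comp}(\pi)$ and $L=\operatorname{Lip}(\pi)$. Fatou's lemma and (3) give
$$\int|\Delta_\gamma f|\,d\pi\le CL\liminf_j\int\rho_j\,dm+\varepsilon C(L+2).$$
Letting $\varepsilon\to0$ proves $V_{tp}\le V^1_{am}$. ∎

**Remark 2.2.** In [APS], the modulus-based variations on an open set $\Omega$ are phrased using curves and moduli of $X$. They agree with those computed in the space $\Omega$. Indeed, a family of curves in $\Omega$ is null in $\Omega$ exactly when it is null in $X$: restrict the $h_j$ in (2), or extend them by zero. For $V_{\rm AM}$, also discard the curves of $X$ that have an exceptional subcurve in $\Omega$. For any other $\gamma$, let $N_\gamma$ be the union of the exceptional sets of countably many compact intervals exhausting the components of $\gamma^{-1}(\Omega)$.

## 3. Proof of Theorem A

Write $A^r=\{x: d(x,A)\le r\}$.

### 3.1. From Hall's condition to curves

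**Lemma 3.1.** *Let $Y$ be a complete separable metric space and $\tau>0$. Let $(\mu_t)_{t\in[0,1]}$ be a weakly continuous family of Borel probability measures on $Y$ such that*
$$\mu_s(A)\le\mu_t(A^r)\qquad\text{for all }s<t,\ r>\tau(t-s)\text{ and Borel }A\ne\emptyset. \tag{4}$$
*Then there is a Radon probability measure $\pi$ on $C([0,1];Y)$, concentrated on $\tau$-Lipschitz curves, with $(e_t)_\#\pi=\mu_t$ for all $t$.*

*Proof.* Let $\mathbb D_n=\{k2^{-n}:0\le k\le2^n\}$ and $\mathbb D=\bigcup_n\mathbb D_n$. Fix $n$, and put $\delta=4^{-n}$ and $r=\tau2^{-n}+\delta$.

Take a countable Borel partition of $Y$ into sets of diameter at most $\delta$. Merge all but finitely many of them into one set $Q_*$, in such a way that $\mu_t(Q_*)\le\delta$ for all $t\in\mathbb D_n$. Call two cells of the resulting finite partition *related* if their distance is at most $r$.

If $A$ is a union of cells, every cell that meets $A^r$ is related to a cell of $A$. So for consecutive $s<t$ in $\mathbb D_n$, (4) gives Hall's condition for the weights $\mu_s(Q)$ and $\mu_t(Q)$. The resulting couplings define a finite Markov chain of cells $(Q_t)_{t\in\mathbb D_n}$ in which $\mathbb P(Q_t=Q)=\mu_t(Q)$ and consecutive cells are related.

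Given the chain, choose $x_t\in Q_t$ with law $\mu_t(\,\cdot\mid Q_t)$. For $t\in\mathbb D\setminus\mathbb D_n$, choose $x_t$ independently with law $\mu_t$. The law $P_n$ of $(x_t)_{t\in\mathbb D}$ on the Polish space $Y^{\mathbb D}$ has marginals $\mu_t$. With probability at least $1-(2^n+1)4^{-n}$ the chain avoids $Q_*$. In that event each step has length at most $r+2\delta$, so
$$d(x_s,x_t)\le\tau|t-s|+3\cdot2^{-n}\qquad\text{for all }s,t\in\mathbb D_n.$$

The sequence $(P_n)$ is tight, because its marginals do not depend on $n$ and products of compact sets are compact. Let $P$ be a weak subsequential limit. It also has marginals $\mu_t$. For $s,t\in\mathbb D$ and $\varepsilon>0$, the closed set $\{d(x_s,x_t)\le\tau|t-s|+\varepsilon\}$ has $P_n$-measure tending to $1$, so it has $P$-measure $1$. Hence $P$ is concentrated on $\tau$-Lipschitz maps $\mathbb D\to Y$.

By completeness, each such map extends uniquely to a $\tau$-Lipschitz curve. The extension map into $C([0,1];Y)$ is continuous. Let $\pi$ be the image of $P$ under it. This measure is Radon because $C([0,1];Y)$ is Polish. The identity $(e_t)_\#\pi=\mu_t$ holds for $t\in\mathbb D$, and hence for all $t$ by weak continuity. ∎

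### 3.2. The key estimate

Let $Z\subseteq X$ be a Borel set of finite measure and let $\eta\colon X\to[0,1]$ be Borel. Let $\mathcal G(Z,\eta)$ be the set of bounded Borel functions $g$ that vanish outside $Z$ and satisfy
$$\int ug\,dm\le\int_Z\eta\operatorname{lip}_a u\,dm\qquad\text{for all bounded Lipschitz }u\colon X\to\mathbb R.$$
Here $\operatorname{lip}_a u$ is always computed in $X$. Put
$$\Phi(Z,\eta)=\sup_{g\in\mathcal G(Z,\eta)}\int fg\,dm\in[0,\infty].$$

**Proposition 3.2.** *If $Z$ is complete and $m(Z)<\infty$, then $\Phi(Z,1)\le V_{tp}(f)$.*

*Proof.* We may assume $m(Z)>0$ and $V_{tp}(f)<\infty$. Let $\nu=m\llcorner Z$, $g\in\mathcal G(Z,1)$ and $\tau>0$. Define
$$\mu_t=\big(1+\tau t\,g^++\tau(1-t)\,g^-\big)\,\nu,\qquad t\in[0,1].$$
Then
$$\nu\le\mu_t\le(1+\tau\|g\|_\infty)\,\nu,\qquad \mu_t-\mu_s=\tau(t-s)\,g\,\nu.$$
Testing $g$ with $u=\pm1$ gives $\int g\,dm=0$. So all the $\mu_t$ have the same mass $\kappa>0$.

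We check (4). Let $s<t$, $h=\tau(t-s)$ and $r>h$. For a nonempty Borel set $A$, put
$$u=\min\Big\{1,\ \frac{(r-d(\cdot,A))^+}{h}\Big\}.$$
This function equals $1$ on a neighbourhood of $A$ and $0$ on the open set $X\setminus A^r$. Hence
$$\chi_A\le u\le\chi_{A^r},\qquad h\operatorname{lip}_a u\le\chi_{A^r\setminus A}.$$
Using $\mu_s,\mu_t\ge\nu$ and testing $g$ with $-u$, we get
$$
\begin{aligned}
\mu_t(A^r)-\mu_s(A)&=\int(\chi_{A^r}-u)\,d\mu_t+\int(u-\chi_A)\,d\mu_s+h\int ug\,d\nu\\
&\ge\nu(A^r\setminus A)-h\int\operatorname{lip}_a u\,d\nu\ \ge\ 0.
\end{aligned}\tag{5}
$$

By (M), the measure $\nu$ is concentrated on a closed separable set $Y\subseteq Z$, and $Y$ is complete. Lemma 3.1, applied on $Y$ to the measures $\mu_t/\kappa$, gives a test plan $\pi$ with $\operatorname{Lip}(\pi)\le\tau$ and $\operatorname{Comp}(\pi)\le(1+\tau\|g\|_\infty)/\kappa$. Therefore
$$\frac\tau\kappa\int fg\,dm=\int\Delta_\gamma f\,d\pi\le\frac\tau\kappa\,(1+\tau\|g\|_\infty)\,V_{tp}(f).$$
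Divide by $\tau/\kappa$ and let $\tau\to0$. ∎

### 3.3. Duality

**Lemma 3.3.** *Suppose $\Phi(Z,\eta)<\infty$. For every $\varepsilon>0$ there is a bounded Lipschitz function $u\colon X\to\mathbb R$ with*
$$\int_Z|u-f|\,dm\le\varepsilon,\qquad\int_Z\eta\operatorname{lip}_a u\,dm\le\Phi(Z,\eta)+\varepsilon.$$

*Proof.* The functional $\mathcal E(u)=\int_Z\eta\operatorname{lip}_a u\,dm$ is a seminorm on the bounded Lipschitz functions. Put $c=\Phi(Z,\eta)+\varepsilon>0$.

Suppose that $f$ is not in the $L^1(Z)$-closure of the convex set $\{\mathcal E\le c\}$, which contains $0$. By Hahn–Banach separation and rescaling, there is a bounded Borel function $g$, zero outside $Z$, such that
$$\int ug\,dm\le c<\int fg\,dm\qquad\text{whenever }\mathcal E(u)\le c.$$
Apply this to $cu/(\mathcal E(u)+\delta)$ and let $\delta\downarrow0$. We get $\int ug\,dm\le\mathcal E(u)$ for every bounded Lipschitz $u$. So $g\in\mathcal G(Z,\eta)$, which contradicts $\int fg\,dm>\Phi(Z,\eta)$. ∎

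### 3.4. Conclusion

Open subsets of a locally complete space are locally complete, so we may take $\Omega=X$. By Lemma 2.1, it remains to bound $V^\star(f)$, respectively $V(f)$, by $V_{tp}(f)$. We may assume $V_{tp}(f)<\infty$.

**The case where $X$ is complete and $m$ is finite on bounded sets.** Fix $o\in X$ and $R>1$, and let $Z=\bar B_R(o)$. Proposition 3.2 and Lemma 3.3 give a bounded Lipschitz function $u$ with
$$\int_Z|u-f|\,dm\le\frac1R,\qquad\int_Z\operatorname{lip}_a u\,dm\le V_{tp}(f)+\frac1R.$$
Put $\psi=\min\{1,(R-d(\cdot,o))^+\}$ and $\theta_R=\int_{\{d(\cdot,o)\ge R-1\}}|f|\,dm$. The function $\psi u$ is Lipschitz with bounded support. Since $\operatorname{lip}_a\psi\le\chi_{\{R-1\le d(\cdot,o)\le R\}}$, we have
$$\|\psi u-f\|_1\le\frac1R+\theta_R,\qquad\int\operatorname{lip}_a(\psi u)\,dm\le V_{tp}(f)+\frac2R+\theta_R.$$
Letting $R\to\infty$ gives $V^\star(f)\le V_{tp}(f)$.

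**The case where $X$ is locally complete.** By (M), choose open sets $W_k\uparrow X$ of finite measure. The sets
$$U_k=\{x\in W_k:\ \bar B_r(x)\text{ is complete for some }r>1/k\}$$
are open and increase to $X$. Put $\psi_0=0$ and
$$\psi_k=\min\{1,(k\,d(\cdot,X\setminus U_k)-1)^+\},$$
with $\psi_k=1$ if $U_k=X$.

The support $Z_k$ of $\psi_k$ lies in $U_k$, so it has finite measure. It is also complete: it is closed, and a Cauchy sequence $(x_n)$ in $Z_k$ eventually stays in one of the complete balls $\bar B_{1/k}(x_n)$.

The functions $\psi_k$ increase with $k$, and each point has a neighbourhood on which $\psi_k=1$ for all large $k$. Hence the functions $\eta_k=\psi_k-\psi_{k-1}$ form a locally finite Lipschitz partition of unity. Moreover, $\eta_k$ vanishes outside $Z_k$ and $\operatorname{lip}_a\eta_k\le2k\chi_{Z_k}$.

If $g_k\in\mathcal G(Z_k,\eta_k)$ for $k\le n$, then $g_1+\dots+g_n\in\mathcal G(Z_n,1)$. Proposition 3.2 therefore gives
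$$\sum_{k\ge1}\Phi(Z_k,\eta_k)\le V_{tp}(f).$$

Fix $\varepsilon>0$. Let $u_k$ be given by Lemma 3.3 for $(Z_k,\eta_k)$, with error $\varepsilon2^{-k}/(2k)$. The function $u=\sum_k\eta_ku_k$ is locally Lipschitz, and $\|u-f\|_1\le\varepsilon$. For each fixed $x$, apply the Leibniz inequality at $x$ to $u-f(x)=\sum_k\eta_k\,(u_k-f(x))$. This gives
$$\operatorname{lip}_a u\le\sum_k\eta_k\operatorname{lip}_a u_k+\sum_k2k\,\chi_{Z_k}|u_k-f|.$$
Integrating, we obtain $\int\operatorname{lip}_a u\,dm\le V_{tp}(f)+2\varepsilon$. Truncating $u$ at a large height makes it bounded, changes it by at most $\varepsilon$ in $L^1$, and does not increase $\operatorname{lip}_a u$. Letting $\varepsilon\to0$ gives $V(f)\le V_{tp}(f)$. This proves Theorem A. ∎

## 4. The space $BV_{\rm AM}$

### 4.1. A counterexample

**Example 4.1.** Let $X=[0,1]$ and $P=\{1/k:k\ge1\}$, and put
$$m=\mathscr L^1+\sum_{k\ge1}2^{-k}\delta_{1/k},\qquad f=\chi_P.$$
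Since $\mathscr H^1(P)=0$, the choices $\rho_j=0$ and $N_\gamma=\gamma^{-1}(P)$ work for every curve. Hence $V_{\rm AM}(f)=0$.

Now let $u_j\to f$ in $L^1(m)$, with $u_j$ locally Lipschitz. Every subsequence has a further subsequence that converges $m$-a.e. It tends to $1$ at every point of $P$, and to $0$ at some point between any two consecutive points of $P$. It follows that
$$\int\operatorname{lip}_a u_j\,dm\ge\int_0^1|u_j'|\,dx\to\infty.$$
So $V(f)=\infty$. Thus $BV_{\rm AM}(X)\ne BV(X)$, although $X$ is compact and $m$ is finite.

The step of [APS] that fails is the last paragraph of the proof of their Theorem 5.1. It passes from the essential variation of $f$ along the arc-length parametrisation to a bound on $|f(\gamma_1)-f(\gamma_0)|$. But the curves of a test plan may rest for a positive time at a point such as $1/k$, and arc length does not record this.

### 4.2. Proof of Theorem B

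The following lemma recovers the values at the endpoints. The idea is to attach a short curve in front of the given one.

**Lemma 4.2.** *Suppose that all invisible sets are $m$-null. Let $(\rho_j)$ be a sequence of nonnegative Borel functions, bounded in $L^1(m)$. Suppose that for every curve $\gamma$ there is an $\mathscr H^1$-null set $E_\gamma$ with*
$$|f(x)-f(z)|\le\liminf_j\int_\gamma\rho_j\qquad\text{for all }x,z\in\operatorname{im}\gamma\setminus E_\gamma. \tag{6}$$
*Put $R(\gamma)=\limsup_j\int_\gamma\rho_j$. Then for every test plan $\pi$ and $\pi$-a.e. $\gamma$,*
$$|f(z)-f(\gamma_0)|\le R(\gamma)\qquad\text{for }\mathscr H^1\text{-a.e. }z\in\operatorname{im}\gamma.$$

*Proof.* Suppose not. Then for some $\varepsilon>0$, the Lipschitz curves $\gamma$ that have positive length in
$$A_\gamma=\{z:|f(z)-f(\gamma_0)|>R(\gamma)+2\varepsilon\}$$
form a Borel set of positive $\pi$-measure. This set has a compact subset $\mathcal K$ of positive measure on which $f(\gamma_0)$ oscillates by at most $\varepsilon$. The compact set $K=e_0(\mathcal K)$ has $m(K)>0$, so it is not invisible.

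By (2), the curves with $\liminf_j\int_\sigma\rho_j=\infty$ form an ${\rm AM}_0$-null family. Hence some curve $\sigma$ has positive length in $K$ and satisfies $\liminf_j\int_\sigma\rho_j<\infty$. Cut $\sigma$ into many pieces of equal length in $K$. Since lower limits are superadditive, one piece has lower limit less than $\varepsilon$. Replace $\sigma$ by that piece, stopped at its last visit to $K$.

Now $\sigma$ ends at $\gamma_0$ for some $\gamma\in\mathcal K$. The sets $K\cap\operatorname{im}\sigma$ and $A_\gamma\cap\operatorname{im}\gamma$ have positive $\mathscr H^1$-measure. So we can apply (6) to the concatenation of $\sigma$ and $\gamma$, with some $x\in K$ and some $z\in A_\gamma$. We obtain
$$|f(z)-f(\gamma_0)|\le|f(z)-f(x)|+\varepsilon\le R(\gamma)+2\varepsilon,$$
which contradicts $z\in A_\gamma$. ∎

We also use **Komlós' theorem** [Ko]: every bounded sequence in $L^1$ of a probability space has a subsequence whose Cesàro means converge almost everywhere to an integrable function.

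*Proof of Theorem B.* **Reduction.** Countable unions of invisible sets are invisible. So a finite measure equivalent to $m$ attains its maximum over the invisible sets, and any maximiser $S$ has the stated property.

A curve with positive length in $A\subseteq\Omega$ has a subcurve in $\Omega$ with positive length in $A$. Hence a Borel subset of $\Omega$ is invisible in $\Omega$ exactly when it is invisible in $X$. We may therefore take $\Omega=X$.

Multiplying functions by $\chi_{X\setminus S}$ changes their curve integrals only on a fixed ${\rm AM}_0$-null family. Apply this to the $h_j$ in (2) and to the $\rho_j$ in (1). It shows that $m$ and $m\llcorner(X\setminus S)$ have the same ${\rm AM}_0$-null families, hence the same invisible sets, and the same value of $V_{\rm AM}(f)$.

Replacing $m$ by $m\llcorner(X\setminus S)$, we may thus assume that all invisible sets are null. By Lemma 2.1 and Theorem A, it remains to prove $V_{tp}(f)\le V_{\rm AM}(f)$.

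**Choice of the sequence.** Let $c>V_{\rm AM}(f)$. Choose $(\rho_j)$ as in the definition of $V_{\rm AM}$, with $\sup_j\int\rho_j\,dm<c$. Add to it a small multiple of the sequence (2) for its exceptional family. Then (6) holds for every curve, and still $\int\rho_j\,dm\le c$. Both properties survive passing to subsequences and to Cesàro means.

Fix a test plan $\pi$. Consider the product of $\pi$ with a probability measure on the dyadic set $\mathbb D$ that charges every point. By (3), the functions $(\gamma,t)\mapsto\int_{\gamma|_{[0,t]}}\rho_j$ are bounded in $L^1$ of this product. By Komlós' theorem we may therefore assume that, for $\pi$-a.e. $\gamma$, the limit
$$F_\gamma(t)=\lim_j\int_{\gamma|_{[0,t]}}\rho_j$$
exists and is finite for every $t\in\mathbb D$.

**The endpoint estimate.** Let $s<t$ be in $\mathbb D$. Restrict the curves of $\pi$ to $[0,t]$, or restrict them to $[s,1]$ and reverse them. After a linear reparametrisation, each operation gives a test plan. Apply Lemma 4.2 to these countably many plans.

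For $\pi$-a.e. $\gamma$ we obtain the following. Whenever $\gamma$ is nonconstant on $[s,t]$, the set $\gamma([s,t])$ has positive $\mathscr H^1$-measure, so it contains a point $z$ at which both conclusions of the lemma hold. Thus
$$|\Delta_\gamma f|\le|f(z)-f(\gamma_0)|+|f(z)-f(\gamma_1)|\le F_\gamma(t)+F_\gamma(1)-F_\gamma(s).$$
A nonconstant curve is nonconstant on arbitrarily many non-overlapping dyadic intervals. Since $F_\gamma$ is nondecreasing and bounded, we can choose $[s,t]$ so that $F_\gamma(t)-F_\gamma(s)$ is arbitrarily small. Therefore
$$|\Delta_\gamma f|\le F_\gamma(1)=\lim_j\int_\gamma\rho_j\qquad\text{for }\pi\text{-a.e. }\gamma,$$
the case of constant curves being trivial. Fatou's lemma and (3) now give
$$\int|\Delta_\gamma f|\,d\pi\le c\operatorname{Comp}(\pi)\operatorname{Lip}(\pi).$$
Hence $V_{tp}(f)\le c$. Letting $c\downarrow V_{\rm AM}(f)$ completes the proof. ∎

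## References

[AD] L. Ambrosio, S. Di Marino, *Equivalent definitions of BV space and of total variation on metric measure spaces*, J. Funct. Anal. 266 (2014), 4150–4188.

[APS] L. Ambrosio, E. Pasqualetto, N. Shanmugalingam, *On the equivalence of BV notions in metric measure spaces*, arXiv:2606.22899 (2026).

[COPW] X. Cheng, F. Otto, M. Palmieri, A. Wachtel, *A geometrically linear approximation of min-max optimal matching*, arXiv:2609.08680 (2026).

[DaM] B. Dacorogna, J. Moser, *On a partial differential equation involving the Jacobian determinant*, Ann. Inst. H. Poincaré Anal. Non Linéaire 7 (1990), 1–26.

[DM] S. Di Marino, *Sobolev and BV spaces on metric measure spaces via derivations and integration by parts*, arXiv:1409.5620 (2014).

[Du] R. M. Dudley, *Real Analysis and Probability*, Cambridge University Press, 2002.

[DEKS] E. Durand-Cartagena, S. Eriksson-Bique, R. Korte, N. Shanmugalingam, *Equivalence of two BV classes of functions in metric spaces, and existence of a Semmes family of curves under a 1-Poincaré inequality*, Adv. Calc. Var. 14 (2021), 231–245.

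[EB] S. Eriksson-Bique, *Density of Lipschitz functions in energy*, arXiv:2012.01892 (2020).

[Ga] D. Gale, *A theorem on flows in networks*, Pacific J. Math. 7 (1957), 1073–1082.

[Ko] J. Komlós, *A generalization of a problem of Steinhaus*, Acta Math. Acad. Sci. Hungar. 18 (1967), 217–229.

[Li] S. Lisini, *Characterization of absolutely continuous curves in Wasserstein spaces*, Calc. Var. Partial Differential Equations 28 (2007), 85–120.

[LP] D. Lučić, E. Pasqualetto, *Yet another proof of the density in energy of Lipschitz functions*, arXiv:2311.03119 (2023).

[Ma] O. Martio, *Functions of bounded variation and curves in metric measure spaces*, Adv. Calc. Var. 9 (2016), 305–322.

[Mi] M. Miranda Jr., *Functions of bounded variation on "good" metric spaces*, J. Math. Pures Appl. 82 (2003), 975–1004.

[St] V. Strassen, *The existence of probability measures with given marginals*, Ann. Math. Statist. 36 (1965), 423–439.
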